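\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ze}{\varepsilon}

\begin{document}
\title{\bf A short proof of the fundamental theorem\\ of $\Z_2^n$-morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Covolo, Grabowski and Poncin proved that a morphism from a
$\Z_2^n$-supermanifold to a $\Z_2^n$-superdomain can be prescribed on the
coordinates and is determined by its values there. We give a short proof from
the definitions. Evaluated at a point of the source, the difference of two
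pullbacks takes values in formal power series with real coefficients. If the
pullbacks agree on the coordinates, the first order Hadamard formula shows that
no nonzero value can have least order. This observation replaces polynomial
approximation, the study of the powers of the maximal ideals, and the continuity
and completeness results of the original proof.
\end{abstract}

\noindent{\bf MSC 2010}: 58A50, 17A70, 13F25

\section{Introduction}

{\bf Motivation and discussion}. A morphism of $\Z_2^n$-supermanifolds is by
definition a morphism of ringed spaces, but in practice it is given by writing
the target coordinates as functions on the source. The result that justifies
this is the \emph{fundamental theorem of $\Z_2^n$-morphisms}, or \emph{chart
theorem}, of Covolo, Grabowski and Poncin \cite[Theorem 7.10]{CGP}, proved in
detail in \cite{CGP1}. For $n=1$ it is classical \cite[\S 2.1.7]{Lei}.

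Existence is obtained from a formal Taylor expansion. The delicate half is
uniqueness, since the coordinates do not generate the function algebra and, for
$n\ge2$, the formal variables need not be nilpotent. The proofs that we know
follow the scheme of \cite{Lei}. With $\mathfrak m$ the ideal of functions
vanishing at a point, they establish that
\begin{enumerate}
\item[(i)] every function is congruent to a polynomial modulo $\mathfrak m^k$,
for every $k$;
\item[(ii)] pullbacks respect the ideals $\mathfrak m^k$;
\item[(iii)] a function that lies in $\mathfrak m^k$ for all $k$ and at all
points is zero.
\end{enumerate}
The most compact version known to us is Jiang's \cite[Section 4]{Jia}; see also
\cite{Fai,Vys} for $\Z$-gradings. The proof in \cite{CGP,CGP1} uses, in
addition, the continuity of pullbacks and the completeness of the structure
sheaf for the adic topology of the ideal of formal variables.\medskip

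\noindent{\bf Main difference with earlier proofs}. We need none of (i)--(iii)
and no topology on the function algebras. Germs of smooth functions can vanish
to infinite order, which is why (iii) has to involve all points. We therefore
leave the stalk: we evaluate the coefficients of a function $\sum f_\mu(x)\xi^\mu$
at a point and land in $\R[[\xi]]$, where every nonzero element has finite
order. There, uniqueness is read off from the single identity (\ref{key}). The
only analysis it uses is the fundamental theorem of calculus.\medskip

\noindent{\bf Sources}. The existence half below is the usual Taylor
construction \cite{Lei,CGP}, written as a composite of two algebra morphisms so
that multiplicativity needs no computation. Evaluation with values in a local
algebra goes back to Weil's near points \cite{Wei}. Balduzzi, Carmeli and
Fioresi \cite[Section 3]{BCF} show, by polynomial approximation and nilpotency,
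that a point with values in a super Weil algebra is determined by its
coordinates. Bruce, Ibarguengoytia and Poncin \cite{BIP}, who take the chart
theorem as known, show that the algebras $\R[[\xi]]$ suffice to probe
$\Z_2^n$-supermanifolds. The least order argument is of the familiar Nakayama
type. Our contribution is to combine it with evaluation so that the chart
theorem follows directly. No result of these papers is used in the proof.

\section{$\Z_2^n$-superdomains and $\Z_2^n$-supermanifolds}

\subsection{Formal power series}

Algebras are real, associative and unital, and their morphisms preserve units.
A $\Z_2^n$-graded algebra is \emph{$\Z_2^n$-commutative} if
\begin{equation}\label{sign}
fg=(-1)^{\langle\deg f,\deg g\rangle}gf
\end{equation}
for homogeneous $f,g$, where $\langle-,-\rangle$ is the standard scalar product.

Let $R$ be a commutative algebra, placed in degree $0$, and let
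$\xi=(\xi^1,\dots,\xi^q)$ be variables with degrees in $\Z_2^n$, subject to
(\ref{sign}). We write $R[[\xi]]$ for the $\Z_2^n$-commutative algebra of formal
series $f=\sum_\mu f_\mu\xi^\mu$, where $f_\mu\in R$ and
$\xi^\mu=(\xi^1)^{\mu_1}\cdots(\xi^q)^{\mu_q}$. A variable that anticommutes
with itself has square zero and occurs with exponent at most $1$. The
\emph{order} of $f$ is the least $|\mu|$ with $f_\mu\neq0$, and is $\infty$ if
$f=0$. The order of a product is at least the sum of the orders of its factors.

\begin{lem}\label{series}
{\rm(a)} A series $f\in R[[\xi]]$ is invertible exactly when $f_0$ is.

{\rm(b)} Let $z^1,\dots,z^r$ be further graded variables, and let
$w^i\in R[[\xi]]$ have positive order and be homogeneous of the same degree as
$z^i$. Then $\sum c_\mu z^\mu\mapsto\sum c_\mu w^\mu$ is a graded algebra
morphism $R[[z]]\to R[[\xi]]$.
\end{lem}

\begin{proof}
(a) The map $f\mapsto f_0$ is an algebra morphism. Conversely, if $f_0$ is
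invertible, then $f=f_0(1-h)$ with $h$ of positive order, and
$f_0^{-1}\sum_k h^k$ is its inverse.

(b) The $w^i$ obey (\ref{sign}), so the monomials $w^\mu$ multiply as the
$z^\mu$ do. Since $w^\mu$ has order at least $|\mu|$, each coefficient of
$\sum c_\mu w^\mu$, or of a product of two such sums, involves only finitely
many terms.
\end{proof}

\subsection{Definitions}\label{defs}

\begin{definition}
A \emph{$\Z_2^n$-superdomain} is an open set $U\subset\R^p$ with the sheaf
$\Ci_U[[\xi]]$, where the finitely many $\xi^a$ have nonzero degrees. A
\emph{$\Z_2^n$-supermanifold} $\cM=(M,\cA)$ is a second-countable Hausdorff
space with a sheaf of $\Z_2^n$-commutative algebras, locally isomorphic to a
superdomain. A \emph{morphism} $\Psi=(\psi,\psi^*):(M,\cA)\to(N,\mathcal B)$
consists of a continuous map $\psi$ and graded algebra morphisms
$\psi^*:\mathcal B(W)\to\cA(\psi^{-1}W)$, for $W\subset N$ open, that commute
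with restrictions and respect the maximal ideals of the stalks.
\end{definition}

Fix a chart around $m\in M$. For a function $f=\sum f_\mu\xi^\mu$ defined near
$m$, put
\[
f|_m=\sum_\mu f_\mu(m)\,\xi^\mu\in\R[[\xi]]\,,\qquad \ze f(m)=f_0(m)\in\R\,.
\]
Both are algebra morphisms in $f$. By Lemma \ref{series}(a), the germ of $f$ at
$m$ is invertible if and only if $\ze f(m)\ne0$. The germs with $\ze f(m)=0$
thus form the unique maximal homogeneous ideal of the stalk. Moreover,
\begin{equation}\label{value}
\ze f(m)=c\quad\Longleftrightarrow\quad
\text{the germ of $f-c$ at $m$ is not invertible},
\end{equation}
so that the \emph{base projection} $\ze f$ does not depend on the chart.

\subsection{Hadamard's formula}

From now on, $\cV=(V,\cO)$ is a superdomain with $V\subset\R^u$,
$\cO=\Ci_V[[\eta]]$ and coordinates $y^1,\dots,y^u,\eta^1,\dots,\eta^v$.

\begin{lem}\label{had}
Let $B\subset V$ be an open ball with center $a$, and let $z=(y-a,\eta)$ be the
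coordinates centered at $a$. Every $f\in\cO(B)$ can be written as
\[
f=c+\sum_{i=1}^{u+v}z^i\,g_i\,,\qquad c\in\R,\quad g_i\in\cO(B)\,.
\]
\end{lem}

\begin{proof}
Each monomial of $f-f_0$ begins with some $\eta^b$; group the monomials
according to this first factor. For the remaining term, use
\[
f_0(y)=f_0(a)+\sum_j(y^j-a^j)\int_0^1(\partial_jf_0)\big(a+\tau(y-a)\big)\,d\tau\,.
\qedhere
\]
\end{proof}

\section{Morphisms of $\Z_2^n$-supermanifolds}

\subsection{The fundamental theorem}

\begin{thm}\label{main}
Let $\cM=(M,\cA)$ be a $\Z_2^n$-supermanifold. Let
$s^1,\dots,s^u,\zeta^1,\dots,\zeta^v\in\cA(M)$ be homogeneous, with
$\deg s^j=0$ and $\deg\zeta^b=\deg\eta^b$, and suppose that
$\ze s=(\ze s^1,\dots,\ze s^u)$ maps $M$ into $V$. Then exactly one morphism
$\Psi=(\psi,\psi^*):\cM\to\cV$ satisfies
\begin{equation}\label{data}
\psi^*y^j=s^j\,,\qquad\psi^*\eta^b=\zeta^b\qquad\text{for all }j,b\,.
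\end{equation}
\end{thm}

\begin{proof}
\emph{Uniqueness.} Let $m\in M$ and $a=\ze s(m)$. If $\Psi$ satisfies
(\ref{data}), then $\psi^*(y^j-a^j)=s^j-a^j$ is not invertible at $m$, so
$y^j-a^j$ is not invertible at $\psi(m)$. By (\ref{value}), $\psi(m)=a$. The
base map is therefore $\psi=\ze s$.

Let $\Psi_1$ and $\Psi_2$ both satisfy (\ref{data}). Choose a chart around $m$
and any ball $B\subset V$ with center $a$, and define
\[
D:\cO(B)\to\R[[\xi]]\,,\qquad Df=(\psi_1^*f-\psi_2^*f)|_m\,.
\]
Both pullbacks fix the constants and send $z=(y-a,\eta)$ to $(s-a,\zeta)$. The
entries $w^i$ of $(s-a,\zeta)|_m$ have positive order, because $\ze s(m)=a$ and
$\deg\zeta^b\neq0$. Writing $f=c+\sum z^ig_i$ as in Lemma \ref{had}, we get
\begin{equation}\label{key}
Df=\sum_i w^i\,Dg_i\,.
\end{equation}
If $D\ne0$, take $f$ with $Df$ of least order. The right-hand side of
(\ref{key}) then has larger order than the left-hand side, which is absurd.
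Hence $D=0$.

For $W\subset V$ open, $f\in\cO(W)$ and $m\in\psi^{-1}W$, we may take
$B\subset W$. The coefficients of $\psi_1^*f$ and $\psi_2^*f$ thus agree at
every point, and $\Psi_1=\Psi_2$.\medskip

\emph{Existence.} Suppose first that $\cM$ is a superdomain, with formal
variables $\xi$. The map $\psi=\ze s:M\to V$ is smooth. For $W\subset V$ open,
let $R=\Ci(\psi^{-1}W)$, and let $t^1,\dots,t^u$ be formal variables of degree
$0$. By the Leibniz rule, the Taylor expansion
\[
\cO(W)\to R[[t,\eta]]\,,\qquad
\sum_\nu f_\nu\,\eta^\nu\mapsto
\sum_{\alpha,\nu}\frac{(\partial^\alpha f_\nu)\circ\psi}{\alpha!}\;t^\alpha\eta^\nu
\]
is a graded algebra morphism. By Lemma \ref{series}(b), so is the substitution
$R[[t,\eta]]\to R[[\xi]]$ given by $t\mapsto s-\ze s$ and $\eta\mapsto\zeta$.
Their composite is
\begin{equation}\label{taylor}
\psi^*f=\sum_{\alpha,\nu}\frac{(\partial^\alpha f_\nu)\circ\psi}{\alpha!}\;
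(s-\ze s)^\alpha\,\zeta^\nu\,.
\end{equation}
This formula commutes with restrictions and gives (\ref{data}). It also gives
$\ze(\psi^*f)=(\ze f)\circ\psi$, so the maximal ideals are respected.

For general $\cM$, we obtain in this way a morphism on each chart domain. By
uniqueness, these morphisms agree on overlaps. Since $\cA$ is a sheaf, they glue
to the required $\Psi$.
\end{proof}

\subsection{Coordinate form and continuity}

Several facts that precede the theorem in \cite{CGP} now follow from it.

\begin{cor}
Every morphism of $\Z_2^n$-supermanifolds has the form (\ref{taylor}) in charts.
In particular, its base map is smooth, and its pullback commutes with $\ze$ and
does not lower the order in the formal variables.
\end{cor}

\begin{proof}
Restrict the morphism to a chart domain that is mapped into a chart $\cV$, and
define $(s,\zeta)$ by (\ref{data}). The first step of the proof above shows that
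$\ze s=\psi$, so Theorem \ref{main} applies and gives (\ref{taylor}). There,
$\zeta^\nu$ has order at least $|\nu|$.
\end{proof}

\section{Concluding remarks}

Some form of Lemma \ref{had} is unavoidable. Take $n=1$, $v=0$ and
$\cM=\R^{0|2}$. The morphisms with image $a\in V$ are the maps
$f\mapsto f(a)+\delta(f)\,\xi^1\xi^2$, where $\delta$ is a point derivation of
the germs at $a$. Uniqueness then says precisely that the $y^j-a^j$ span
$\mathfrak m_a/\mathfrak m_a^2$, which is Hadamard's formula modulo
$\mathfrak m_a^2$.

The uniqueness argument never uses that the pullbacks are graded or that they
respect maximal ideals. A morphism of sheaves of algebras that satisfies
(\ref{data}) therefore has both properties automatically. Finally, no cut-off
function or partition of unity occurs anywhere, so the proof also applies, over
$\mathbb C$, to holomorphic coefficients.

\end{document}
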